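\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Hc}{\mathcal H}
\newcommand{\g}{\mathfrak g}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}

\title[The spectral type of nilsystems]{The spectral type of nilsystems by integration by parts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ackelsberg, Richter and Shalom proved that an ergodic nilsystem has Lebesgue spectrum of infinite multiplicity on the orthogonal complement of its eigenfunctions. We give a short proof in which both the spectral type and the multiplicity come from one integration by parts. It uses no structure theory of nilmanifolds and treats all steps of nilpotency at once. It does not use ergodicity either, so it also proves Hern\'andez's extension of the decomposition to non-ergodic nilsystems.
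\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $G$ be a nilpotent Lie group, not necessarily connected, and let $\Gamma$ be a discrete co-compact subgroup. The \emph{nilmanifold} $X=G/\Gamma$ carries a unique $G$-invariant Borel probability measure $\mu$. Each $a\in G$ defines a translation $R_ax=ax$, and $(X,\mu,R_a)$ is called a \emph{nilsystem}; it is \emph{$k$-step} if $G$ is $k$-step nilpotent. We write $R_a$ for the unitary operator $f\mapsto f\circ R_a$ on $L^2(X)$ as well. The identity component of $G$ is denoted by $G^0$, its Lie algebra by $\g$, and the normalized Lebesgue measure on the unit circle $S^1$ by $m$.

\begin{defn}
Let $U$ be a unitary operator on a separable Hilbert space $\Hc$, and let $\Hc_d$ be the closed linear span of its eigenvectors. We say that $U$ has \emph{discrete spectrum} if $\Hc_d=\Hc$. We say that it has \emph{infinite Lebesgue spectrum} if it is unitarily equivalent to the direct sum of countably infinitely many copies of multiplication by $z$ on $L^2(S^1,m)$.
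\end{defn}

We prove the following theorem.

\begin{thm}\label{main}
Let $(X,\mu,R_a)$ be a nilsystem of any step, ergodic or not. If $\Ad(a)=I$, then $R_a$ has discrete spectrum on $L^2(X)$. Otherwise $R_a$ has infinite Lebesgue spectrum on the orthogonal complement of $\Hc_d$ in $L^2(X)$.
\end{thm}

For ergodic systems this is the main theorem of Ackelsberg, Richter and Shalom \cite{ARS}: in their terminology, $R_a$ has \emph{compact-Lebesgue spectrum}. Their result followed work of Green \cite{Green} and Stepin \cite{Stepin} on connected, simply connected groups, and of Host, Kra and Maass \cite{HKM} on $2$-step systems. Hern\'andez \cite{Her} removed the ergodicity assumption, by an argument that takes the ergodic case as an input.

\begin{rem}
The Lebesgue part can be absent, as it is for a rotation. This is the only exception in the ergodic case. Indeed, normalize as in \cite{ARS}, so that $G=\langle G^0,a\rangle$ and $\Gamma$ contains no non-trivial normal subgroup of $G$. If $\Ad(a)=I$, then $a$ is central, so $G$ preserves the eigenspaces of $R_a$. These span $L^2(X)$ and, by ergodicity, are one-dimensional. Hence $[G,G]$ acts trivially on $X$, and $G$ is abelian.
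\end{rem}

The statement of Theorem~\ref{main} is thus known, and our contribution is the proof. The argument in the arXiv version of \cite{ARS} applies a criterion of Parry \cite{Parry} to the characters of the last term $G_k$ of the lower central series. To verify the criterion and carry out the induction on $k$, it uses minimality, the rationality and connectedness of the groups $G_i$, and Leibman's description of the eigenfunctions \cite{Leibman}. The case $k=2$ needs a separate proof, taken from \cite{HKM} or from an appendix on joinings.

None of this is needed here. If $\Ad(a)\ne I$, there are vector fields $Y,Z\in\g$ with $\Ad(a)Y=Y+Z$ and $\Ad(a)Z=Z\neq0$. Integration by parts shows that the correlations of a derivative $Zf$ decay like $1/n$. Applied to functions that oscillate along $Z$ but not along $Y$, this estimate gives infinite Lebesgue multiplicity. Applied to $a$ and then to $\exp Z$, it shows that $a$ commutes with $G^0$ on the singular subspace, and the compactness of $X$ then forces the singular spectrum to be discrete.

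Each of these steps has predecessors. Obtaining square-summable correlations for derivatives from a shear is the method of Forni and Ulcigrai \cite{FU} for time changes of horocycle flows, which builds on Marcus \cite{Marcus}. Tiedra de Aldecoa \cite{Tiedra} uses related commutator methods for skew products and Furstenberg transformations. Bounding the multiplicity from below by the rank of a matrix of spectral densities is the idea behind the criterion of Fayad, Forni and Kanigowski \cite{FFK}. Proposition~\ref{mautner} is a form of the Mautner phenomenon, developed for one-parameter subgroups of general Lie groups by Moore \cite{Moore}. We use none of the results of these papers, and rely only on the textbook facts listed in the next section.

\section{Relevant facts about unitary representations}

Hilbert spaces are separable, inner products are linear in the first variable, and representations are strongly continuous.

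Let $U$ be a unitary operator on $\Hc$. The \emph{spectral measure} $\sigma_h$ of $h\in\Hc$ is defined by $\ip{U^nh}{h}=\int z^n\,d\sigma_h$ for $n\in\Z$. There is an orthogonal $U$-invariant splitting $\Hc=\Hc_s(U)\oplus\Hc_{ac}(U)$ into the vectors whose spectral measures are singular, respectively absolutely continuous, with respect to $m$. In particular $\Hc_d\subseteq\Hc_s(U)$. We use three standard facts (see \cite{EFHN,Halmos}).
\begin{enumerate}
\item[(S1)] If $\sum_{n}|\ip{U^nh}{h}|^2<\infty$, then $h\in\Hc_{ac}(U)$.
\item[(S2)] If $\{U^nh:n\in\Z\}$ is relatively compact, then $h\in\Hc_d$.
\item[(S3)] There are Borel sets $S^1\supseteq A_1\supseteq A_2\supseteq\cdots$, possibly empty, such that $U$ restricted to $\Hc_{ac}(U)$ is unitarily equivalent to multiplication by $z$ on $\bigoplus_{j\ge1}L^2(A_j,m)$.
\end{enumerate}

Let $\pi$ be a unitary representation of a Lie group $G$ on $\Hc$. A vector $f$ is \emph{smooth} if $g\mapsto\pi(g)f$ is a smooth map. The smooth vectors form a dense $G$-invariant subspace \cite{Garding}. It is preserved by the operators
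\[
Yf=\frac{d}{dt}\Big|_{t=0}\pi(\exp tY)f\qquad(Y\in\g),
\]
which depend linearly on $Y$ and satisfy
\begin{equation}\label{rules}
\ip{Yf}{f'}=-\ip{f}{Yf'},\qquad \pi(g)Yf=(\Ad(g)Y)\pi(g)f .
\end{equation}
On $L^2(X)$ we always take $\pi(g)f(x)=f(g^{-1}x)$. Functions in $C^\infty(X)$ are then smooth vectors, and $\g$ acts on them by vector fields.

\begin{defn}
A \emph{shear pair} for $g\in G$ is a pair $Y,Z\in\g$ with
\[
\Ad(g)Y=Y+Z,\qquad \Ad(g)Z=Z,\qquad Z\ne0 .
\]
Note that $Y$ and $Z$ are then linearly independent.
\end{defn}

\begin{lem}\label{pair}
If $G$ is a nilpotent Lie group and $\Ad(g)\neq I$, then $g$ has a shear pair.
\end{lem}

\begin{proof}
The map $x\mapsto gxg^{-1}x^{-1}$ fixes the identity and has derivative $N=\Ad(g)-I$ there. Some iterate of this map is constant, so $N$ is nilpotent. Take the largest $j\geq1$ with $N^j\ne0$, choose $W$ with $N^jW\ne0$, and put $Y=N^{j-1}W$ and $Z=N^jW$.
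\end{proof}

We also recall the classical compactness of convolution operators.

\begin{lem}\label{compact}
For $\varphi\in C_c(G)$, the operator $\pi(\varphi)=\int_G\varphi(g)\pi(g)\,dg$ on $L^2(X)$ is compact.
\end{lem}

\begin{proof}
The group $G$ is unimodular. With Haar measure suitably normalized, $\pi(\varphi)$ is therefore the integral operator with kernel $K(x\Gamma,y\Gamma)=\sum_{\gamma\in\Gamma}\varphi(x\gamma y^{-1})$. The sum is locally finite, so $K$ is continuous on the compact space $X\times X$.
\end{proof}

\section{Criteria for absolutely continuous and Lebesgue spectrum}

The whole proof rests on the following estimate.

\begin{lem}\label{key}
Let $\pi$ be a unitary representation of a Lie group $G$, let $(Y,Z)$ be a shear pair for $g\in G$, and put $U=\pi(g)$. For all smooth vectors $f,f'$ and all $n\ne0$,
\begin{equation}\label{decay}
|\ip{U^nZf}{f'}|\le\frac{\|Yf\|\,\|f'\|+\|f\|\,\|Yf'\|}{|n|}.
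\end{equation}
Moreover, $Zf\in\Hc_{ac}(U)$, and $\pi(\exp tZ)h=h$ for all $h\in\Hc_s(U)$ and $t\in\R$.
\end{lem}

\begin{proof}
We have $\Ad(g^n)Y=Y+nZ$ and $\Ad(g^n)Z=Z$. By \eqref{rules}, $U^nYf=YU^nf+nU^nZf$, and hence
\[
n\ip{U^nZf}{f'}=\ip{U^nYf}{f'}+\ip{U^nf}{Yf'}.
\]
This gives \eqref{decay}. Taking $f'=Zf$ and using (S1), we get $Zf\in\Hc_{ac}(U)$ for every smooth $f$. So for $h\in\Hc_s(U)$,
\[
\frac{d}{dt}\ip{\pi(\exp tZ)f}{h}=\ip{Z\pi(\exp tZ)f}{h}=0 .
\]
Thus $\pi(\exp(-tZ))h-h$ is orthogonal to all smooth vectors, and vanishes.
\end{proof}

\begin{prop}\label{lebesgue}
Suppose that $a\in G$ has a shear pair $(Y,Z)$. Then the operator $U=\pi(a)$ on $L^2(X)$ has infinite Lebesgue spectrum on $\Hc_{ac}(U)$.
\end{prop}

\begin{proof}
Fix $d\ge1$. In the notation of (S3), we must show that $m(A_d)=1$.

Extend $W_1=Y$, $W_2=Z$ to a basis $W_1,\dots,W_r$ of $\g$. As $\Gamma$ is discrete, the map $(t_1,\dots,t_r)\mapsto\exp(-t_1W_1)\cdots\exp(-t_rW_r)\Gamma$ gives local coordinates on $X$. In them $Y=\partial/\partial t_1$ throughout, and $Z=\partial/\partial t_2$ at the origin. So the function $\theta=t_2$ satisfies $Y\theta=0$ and $Z\theta>0$ on some non-empty open set $O$. Choose real $\psi_1,\dots,\psi_d\in C_c^\infty(O)$ with disjoint supports and $\int\psi_j^2\,Z\theta\,d\mu=1$. For $\lambda>0$ put
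\[
f_j=\psi_je^{i\lambda\theta}.
\]
The norms $\|f_j\|=\|\psi_j\|$ and $\|Yf_j\|=\|Y\psi_j\|$ do not depend on $\lambda$. Also $Zf_j=(Z\psi_j+i\lambda\psi_jZ\theta)e^{i\lambda\theta}$, and $\ip{Z\psi_j}{\psi_j}=0$ by \eqref{rules}. With \eqref{decay} this gives
\begin{equation}\label{coefficients}
\ip{Zf_j}{f_l}=i\lambda\delta_{jl},\qquad
|\ip{U^nZf_j}{f_l}|\le\frac{C}{|n|}\quad(n\ne0),
\end{equation}
where $C$ is independent of $\lambda$.

Use (S3) to represent the projections of $Zf_j$ and $f_l$ to $\Hc_{ac}(U)$ by functions $u_j,v_l\colon S^1\to\ell^2$. Let $M(z)$ be the $d\times d$ matrix with the integrable entries $M_{jl}(z)=\ip{u_j(z)}{v_l(z)}_{\ell^2}$. Since $Zf_j\in\Hc_{ac}(U)$ by Lemma~\ref{key},
\[
\int_{S^1}z^nM_{jl}(z)\,dm(z)=\ip{U^nZf_j}{f_l}\qquad(n\in\Z).
\]
By \eqref{coefficients} and Parseval's identity, the Hilbert--Schmidt norm satisfies
\[
\int_{S^1}\|M(z)-i\lambda I\|_{HS}^2\,dm(z)\le d^2C^2\sum_{n\ne0}\frac1{n^2}\le 4d^2C^2 .
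\]
If $z\notin A_d$, then $u_1(z),\dots,u_d(z)$ are supported on the first $d-1$ coordinates, so they are linearly dependent. Then $M(z)$ is not invertible, and $\|M(z)-i\lambda I\|_{HS}\ge\lambda$. Therefore $m(S^1\setminus A_d)\le4d^2C^2/\lambda^2$. Let $\lambda\to\infty$.
\end{proof}

\section{Proof of the main result}

It remains to show that the singular spectrum is discrete. The first step does not involve $\Gamma$.

\begin{prop}\label{mautner}
Let $\pi$ be a unitary representation of a nilpotent Lie group $G$ on $\Hc$, let $a\in G$, and put $S=\Hc_s(\pi(a))$. Then $\pi(a)\pi(g)h=\pi(g)\pi(a)h$ for all $g\in G^0$ and $h\in S$.
\end{prop}

\begin{proof}
The closed span of $\pi(G^0)S$ is invariant under the open subgroup $\langle G^0,a\rangle$, because $a$ normalizes $G^0$ and $\pi(a)S=S$. Restrict $\pi$ to this subspace and this subgroup, and divide by the kernel. This leaves $S$ unchanged, and the new identity component is the image of $G^0$. So we may assume that $\pi$ is faithful and that $\pi(G^0)S$ spans a dense subspace of $\Hc$. It suffices to prove that $\Ad(a)=I$, for then $a$ commutes with $G^0$.

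Suppose that $\Ad(a)\neq I$. Say that $Z\in\g$ \emph{fixes $S$} if $\pi(\exp tZ)h=h$ for all $h\in S$ and $t\in\R$. By Lemmas~\ref{pair} and~\ref{key}, some $Z\ne0$ fixes $S$. Choose such a $Z$ in the term $\g_i$ of the lower central series of $\g$, with $i$ as large as possible.

If $\ad Z=0$, then every $\exp tZ$ commutes with $G^0$. It therefore fixes each vector of $\pi(G^0)S$, hence all of $\Hc$. This contradicts faithfulness.

If $\ad Z\ne0$, then $\Ad(\exp Z)=e^{\ad Z}\ne I$, as $\ad Z$ is nilpotent. So $\exp Z$ has a shear pair $(Y',Z')$, and
\[
0\neq Z'=(e^{\ad Z}-I)Y'\in[Z,\g]\subseteq\g_{i+1}.
\]
The vectors of $S$ are fixed by $\pi(\exp Z)$, so they belong to $\Hc_s(\pi(\exp Z))$. By Lemma~\ref{key} applied to $g=\exp Z$, the element $Z'$ fixes $S$. This contradicts the maximality of $i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We may work with $U=\pi(a)=R_a^{-1}$, since inversion preserves both eigenfunctions and infinite Lebesgue spectrum.

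Let $h\in\Hc_s(U)$ and $\varphi\in C_c(G^0)$. Proposition~\ref{mautner} and the invariance of $\Hc_s(U)$ give
\begin{equation}\label{commute}
U^n\pi(\varphi)h=\pi(\varphi)U^nh\qquad(n\in\Z).
\end{equation}
By Lemma~\ref{compact} the right-hand side stays in a compact set, so $\pi(\varphi)h\in\Hc_d$ by (S2). Letting $\varphi$ run through an approximate identity, we obtain $h\in\Hc_d$. Thus $\Hc_s(U)=\Hc_d$, and $\Hc_d^\perp=\Hc_{ac}(U)$.

If $\Ad(a)\ne I$, then $U$ has infinite Lebesgue spectrum on this subspace, by Lemma~\ref{pair} and Proposition~\ref{lebesgue}. If $\Ad(a)=I$, then $a$ commutes with $G^0$ and \eqref{commute} holds for every $h\in L^2(X)$, so the same argument gives $\Hc_d=L^2(X)$.
\end{proof}

\end{document}
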